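# Raising the Coxeter–Few–Rogers lower bound for the density of unit ball coverings via the dihedral angles of Delaunay tetrahedra in Euclidean 3-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** How thinly can $\mathbf E^3$ be covered by unit balls? The body-centered cubic lattice gives the density $1.4635\ldots$, which is conjectured to be the minimum. In 1959 Coxeter, Few and Rogers bounded the density from below by $\tau_3=1.4322\ldots$, the density in a regular tetrahedron of circumradius $1$ of the unit balls centered at its vertices. In this paper we raise their bound: every covering of $\mathbf E^3$ by unit balls has density at least $1.435$. We prove this by combining a stability version of the simplex bound with an inequality for the dihedral angles around an edge of a Delaunay triangulation.

*Keywords:* sphere coverings, Delaunay tetrahedra, dihedral angles, density.

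## 0. Introduction

A locally finite family of closed balls of radius $1$ whose union is $\mathbf E^d$ is called a unit ball covering. Its (lower) density is the lower limit, as $L\to\infty$, of the total volume of the balls centered in $[-L/2,L/2]^d$ divided by $L^d$. The sphere covering problem is to find the smallest possible density. For background we refer to [5] and [14].

The problem was solved in the plane by Kershner [12], and it is open for all $d\ge3$. More is known about lattice coverings. Bambah [3] proved that the thinnest one in $\mathbf E^3$ is given by the body-centered cubic lattice, with density
$$\frac{5\sqrt5\,\pi}{24}=1.46350\ldots .$$
This is conjectured to be the minimum among all coverings as well. For the optimal lattices in dimensions $4$ and $5$ see [15], and for dimension $6$ see the recent work of Garber [11]. Lattices need not be optimal in general: Ahrend and Dutour Sikirić [1] found periodic coverings of $\mathbf E^6$ and $\mathbf E^7$ thinner than the best known lattice coverings. For large $d$ there are coverings of density $(\frac12+o(1))d\log d$ by a theorem of Dumer [9].

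The classical lower bound for arbitrary coverings is due to Coxeter, Few and Rogers [7]. They showed that the density is at least $\tau_d$, the density in a regular simplex of circumradius $1$ of the unit balls centered at its vertices. In particular,
$$\tau_3=\frac{3\sqrt3}{2}\Big(3\arccos\frac13-\pi\Big)=1.43228\ldots .$$
To the best of our knowledge, no better lower bound has been obtained in $\mathbf E^3$ since then. Our main results are the following.

**Theorem.** *If a unit ball covering of $\mathbf E^3$ is invariant under a lattice $\Lambda$ and has $N$ balls modulo $\Lambda$, then*
$$\frac{4\pi}{3}\cdot\frac{N}{\det\Lambda}\ge1.435 .$$

**Corollary.** *The density of every unit ball covering of $\mathbf E^3$ is at least $1.435$.*

**Remark 1.** We do not prove that the body-centered cubic covering is optimal. The Corollary closes about one twelfth of the gap between $\tau_3$ and the conjectured minimum.

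**Remark 2.** The geometric reason for the improvement is old. Equality in the simplex bound would require $5.104\ldots$ regular tetrahedra around each edge, that is, Voronoi faces with $5.104\ldots$ sides (see Coxeter [6]). For packings, restrictions on the number of sides of two-dimensional Voronoi faces were used to improve Rogers' simplex bound by Muder [13] in $\mathbf E^3$ and by K. Bezdek [4] in dimensions $d\ge8$. Lemma 5 below is a restriction of this kind. In a covering, however, the centers may be arbitrarily close and the Delaunay tetrahedra arbitrarily flat, so tetrahedra of negligible volume might fill the angular gaps. Sections 5 and 6 deal with this difficulty.

The paper is arranged as follows. Sections 1 and 2 lead to a stability version of the simplex bound. In Section 3 we define a score for dihedral angles whose sum around an edge is non-negative. In Sections 4 and 5 we compare the scores in a tetrahedron with its contribution to the density. Section 6 removes close pairs of centers, and Sections 7 and 8 complete the proofs. The only numerical work is the evaluation of elementary functions at a few stated points.

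## 1. Edge lengths and face areas of tetrahedra of circumradius at most one

For a non-degenerate tetrahedron $T$ let $V$ be its volume, $A_1,\dots,A_4$ its face areas and $\Omega_1,\dots,\Omega_4$ its solid angles. For an edge $e$ let $\ell_e$ be its length, $\theta_e$ its dihedral angle and $e'$ the opposite edge. Put
$$P=\prod_e\ell_e,\qquad \Omega=\sum_i\Omega_i=2\sum_e\theta_e-4\pi .$$
If $\mathbf x_1,\dots,\mathbf x_4$ are the vertices, then every point $\mathbf c$ satisfies
$$\sum_e\ell_e^2\le4\sum_i\|\mathbf x_i-\mathbf c\|^2. \tag{1}$$
Also, if the faces with areas $A_i,A_j$ meet along $e$, then
$$\sin\theta_e=\frac{3V\ell_e}{2A_iA_j}. \tag{2}$$

*Throughout Sections 1–5 we assume that $T$ has circumradius $R\le1$.* By (1) we then have $\sum_e\ell_e^2\le16$. The regular tetrahedron $T_0$ of circumradius $1$ has edge length $\sqrt{8/3}$, and its other data are
$$V_0=\frac{8}{9\sqrt3}=0.513200\ldots,\quad A_0=\frac2{\sqrt3},\quad P_0=\frac{512}{27},\quad \theta_0=\arccos\frac13,$$
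$$\Omega_0=8\arctan y_0=2.205142\ldots,\quad\text{where } y_0=\frac{\sqrt2}{5}.$$
Here $\Omega_0$ is the sum of the four solid angles, so $\tau_3=\Omega_0/(3V_0)$.

For $0<w\le1$ let $t=t(w)\in[0,\frac12)$ be the solution of $(1+t)^2(1-2t)=w$, and set
$$F(w)=1-t^2,\qquad G(w)=(1+t)\Big(1-\frac t2\Big)^2 .$$

**Sublemma 1.**

(i) *$F$ and $G$ are increasing. For $0<\mu\le1$ we have $F(\mu w)\ge\mu^{1/3}F(w)$ and $G(\mu w)\ge\mu^{1/3}G(w)$.*

(ii) *If $x,y,z>0$, $x+y+z=3$ and $xyz=w$, then*
$$\frac{xy+yz+zx}{3}\le F(w),\qquad \frac{(x+y)(y+z)(z+x)}8\le G(w).$$

*Proof.* Part (i) holds because
$$\frac{d\log F}{d\log w}=\frac{1-2t}{3(1-t)}\qquad\text{and}\qquad\frac{d\log G}{d\log w}=\frac{1-2t}{4-2t}$$
both lie in $(0,\frac13]$.

For (ii) write $xy+yz+zx=3(1-s^2)$ with $0\le s<1$. The cubic $(u-x)(u-y)(u-z)$ is non-positive at its larger critical point $u=1+s$. This says that $w\ge(1+s)^2(1-2s)$. Hence $s\ge t(w)$, which gives the first inequality. Moreover,
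$$(x+y)(y+z)(z+x)=9(1-s^2)-w\le8(1+s)\Big(1-\frac s2\Big)^2,$$
and the right side decreases on $[0,1]$. $\square$

Write $T$ as an affine image of $T_0$ with linear part $L$, and let $M=L^{\mathsf T}L$. The symmetry of $T_0$ gives
$$\sum_e\ell_e^2=\frac{16}3\operatorname{tr}M,\qquad \frac14\sum_i\frac{A_i^2}{A_0^2}=\frac13\operatorname{tr}\operatorname{adj}M,\qquad \frac{V^2}{V_0^2}=\det M. \tag{3}$$
Thus $\operatorname{tr}M\le3$ and $V\le V_0$.

**Definition 1.** We associate with $T$ the numbers
$$v=\frac V{V_0},\qquad p=\sqrt{\frac P{P_0}},\qquad t=t(v^2),\qquad p_t=\sqrt{G(v^2)}.$$

We will often use the relations
$$v^2=1-3t^2-2t^3,\qquad p_t^2=1-\frac34t^2+\frac14t^3\ge(1-t^2)^{3/4}. \tag{4}$$
Notice also that $v=(1+t)\sqrt{1-2t}$ is a decreasing concave function of $t$.

**Lemma 1.** *We have*
$$\prod_i\frac{A_i}{A_0}\le(1-t^2)^2,\qquad p\le p_t,\qquad \ell_e^2\ge\frac83(1-2t)\ \text{ for every edge } e.$$

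*Proof.* Let the eigenvalues of $M$ be $\lambda x,\lambda y,\lambda z$, where $x+y+z=3$ and $\lambda\le1$, and put $w=xyz$. By (3) and Sublemma 1,
$$\frac14\sum_i\frac{A_i^2}{A_0^2}\le\lambda^2F(w)\le F(\lambda^3w)=F(v^2)=1-t^2 .$$
The first claim follows from the inequality of the arithmetic and geometric means.

For the second claim we use Crelle's theorem [8]: the three products $\ell_e\ell_{e'}$ are the side lengths of a triangle of area $6VR$. Changing notation, let $8\lambda$ be the perimeter of this triangle. It is at most $\frac12\sum_e\ell_e^2$, so $\lambda\le1$. The sides can be written as $\frac43\lambda(y+z)$, $\frac43\lambda(z+x)$, $\frac43\lambda(x+y)$ with $x,y,z>0$ and $x+y+z=3$. With $w=xyz$, Heron's formula gives $\lambda^4w=v^2R^2\le v^2$. Therefore
$$p^2\le\lambda^3G(w)\le G(\lambda^4w)\le G(v^2)=p_t^2 .$$

Finally, the smallest eigenvalue $\mu\le1$ of $M$ satisfies $v^2\le\mu(3-\mu)^2/4$. The right side increases on $[0,1]$ and equals $v^2$ at $\mu=1-2t$. So $\mu\ge1-2t$, and $\ell_e^2\ge\frac83\mu$ gives the third claim. $\square$

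## 2. A stability version of the simplex bound

With $t$ as in Definition 1, put
$$K(p)=\frac{19+\min\{1,\ (1-t^2)^4p^{-16/3}\}}{20}\le1 .$$

**Lemma 2.** *If $\Omega<2.3$, then for every $0<y\le0.4$*
$$\Omega\ge8\arctan y+\frac{8y}{1+y^2}\,\log\frac{y_0v}{y\,pK(p)} .$$

*Proof.* Let $P_i$ be the product of the lengths of the three edges at the $i$th vertex. Let $k_i$ be $1$ plus the sum of the cosines of the three face angles there. The Euler–Lagrange formula for a solid angle (see [10]) states that
$$\cot\frac{\Omega_i}2=\frac{k_iP_i}{6V}.$$
As $\Omega_i<2.3$, we have $k_i>0$, and $x_i=\tan(\Omega_i/2)$ lies in $(0,2.5)$.

Consider the $j$th face, with sides $a,b,c$. Let $q_j\in(0,1]$ be twice the ratio of its inradius to its circumradius. The cosines of its angles add up to $1+q_j/2$, and
$$q_j=\frac{16A_j^2}{(a+b+c)abc}\le\frac{16A_j^2}{3(abc)^{4/3}} .$$
For the faces of $T_0$ the right side equals $1$. The four products $abc$ multiply to $P^2$, so Lemma 1 yields $\prod_jq_j\le(1-t^2)^4p^{-16/3}$. Since $\sum_jq_j\le3+\prod_jq_j$ for numbers in $[0,1]$, we get
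$$\frac14\sum_ik_i=2+\frac18\sum_jq_j\le\frac52K(p).$$
Together with $\prod_iP_i=P^2$ this shows that
$$(x_1x_2x_3x_4)^{1/4}\ge\frac{12V}{5K(p)\sqrt P}=\frac{y_0v}{pK(p)}. \tag{5}$$

For $0<x\le1/y$ we have
$$\arctan x\ge\arctan y+\frac{y}{1+y^2}\log\frac xy .$$
Indeed, the difference of the two sides vanishes at $x=y$, and its derivative has the sign of $(x-y)(1-xy)$. Add these inequalities for $x=x_1,\dots,x_4$ and apply (5). $\square$

The main estimate of this section is the following.

**Lemma 3.** *If $\Omega<2.3$ and $\eta=\log(p_t/p)$, then $\eta\ge0$ and*
$$\Omega\ge\Omega_0\,v\Big(1+\frac{t^2}2\Big)+1.5\,v\eta .$$

*Proof.* Lemma 1 gives $\eta\ge0$. By (4),
$$K(p_t)\le K_t:=\frac{19+(1-t^2)^2}{20}=1-0.1t^2+0.05t^4 .$$
For fixed $t$ the derivative of $\log K(p)$ with respect to $\log(1/p)$ is at most $\frac{16}3\cdot\frac1{20}=\frac4{15}$. Hence $K(p)\le K_te^{4\eta/15}$.

Put $z=v/(p_tK_t)$. Since $v\le1-1.5t^2$ and $1-0.85t^2\le p_tK_t\le1$, we have $v\le z\le1$. Lemma 2 with $y=y_0z$ gives
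$$\Omega\ge8\arctan(y_0z)+\frac{8y_0v}{1.08}\cdot\frac{11}{15}\eta\ge8\arctan(y_0z)+1.5\,v\eta .$$
We are left to show that
$$8\arctan(y_0z)\ge\Omega_0v\Big(1+\frac{t^2}2\Big). \tag{6}$$

The function
$$H(u)=\frac{\arctan(y_0\sqrt u)}{y_0\sqrt u}=\int_0^1\frac{ds}{1+0.08us^2}$$
is convex, and $-H'(1)/H(1)=0.0249\ldots$. Therefore
$$8\arctan(y_0z)\ge\Omega_0z\big(1+0.024(1-z^2)\big). \tag{7}$$
This proves (6) when $z\ge v(1+t^2/2)$. In the opposite case (4) gives $1-z^2\ge2t^2+2t^3$.

Now $1-p_t^2=t^2(3-t)/4\ge\frac58t^2$, and $(1-u)^{-1/2}\ge1+\frac12u+\frac38u^2$ for $0\le u<1$. Thus
$$\frac1{p_t}\ge1+0.375t^2-0.125t^3+0.146t^4,\qquad\frac1{K_t}\ge1+0.1t^2-0.05t^4 .$$
Consequently the right side of (7) is at least
$$\Omega_0v\big(1+t^2(0.523-0.077t+0.096t^2)\big).$$
The polynomial $0.023-0.077t+0.096t^2$ has negative discriminant, so (6) follows. $\square$

## 3. Scoring the dihedral angles around an edge

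Let $I=[\frac\pi3,\frac{2\pi}5]$. For $0<\theta<\pi$ put
$$\varphi(\theta)=\log\frac{\sqrt3}2+b\Big(\theta-\frac\pi3\Big)-\log\sin\theta,\qquad b=\frac{15}\pi\log\frac{\sin(2\pi/5)}{\sin(\pi/3)}\approx0.44719 .$$
Then $\varphi''\ge1$, and $\varphi$ vanishes at the endpoints of $I$. Its minimum is attained where $\cot\theta=b$. We have
$$\varphi(\theta_0)=-0.002773\ldots,\qquad\min\varphi=-0.00659\ldots,$$
$$s_1:=-\varphi'(\pi/3)=0.13016\ldots,\qquad s_2:=\varphi'(2\pi/5)=0.12227\ldots .$$

**Definition 2.** Let $\widetilde\varphi$ be the convex function that equals $\varphi$ on $I$, equals $s_1(\frac\pi3-\theta)$ to the left of $I$, and equals $s_2(\theta-\frac{2\pi}5)$ to the right of $I$. Put
$$\chi(\theta)=\min\{\widetilde\varphi(\theta),\ s_2\theta,\ s_1(\pi-\theta),\ 0.033\}.$$
We call $\psi(\theta)=0.085\,\chi(\theta)$ the *score* of the angle $\theta$.

**Lemma 4.**

(i) *$-0.0066\le\chi\le0.033$, and $\chi$ is negative only in the interior of $I$.*

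(ii) *$\chi(\theta)\le0.132\sin\theta$.*

(iii) *$\chi\le\varphi$ and $\chi\le0.6\,\varphi+0.0023$.*

*Proof.* Part (i) is immediate, and so is (ii) when $\sin\theta\ge\frac14$. If $\sin\theta<\frac14$, then $\min\{\theta,\pi-\theta\}\le1.011\sin\theta$, and $1.011s_1<0.132$.

On $I$ part (iii) follows from $\chi=\varphi\le0$. At distance $x$ from $I$ we have $\widetilde\varphi=sx$ and $\varphi\ge sx+x^2/2$, where $s\in\{s_1,s_2\}$. Hence $\widetilde\varphi\le\varphi$ and
$$\widetilde\varphi-0.6\varphi\le0.4sx-0.3x^2\le\frac{(0.4s_1)^2}{1.2}<0.0023. \qquad\square$$

**Lemma 5.** *If $\alpha_1,\dots,\alpha_k\in(0,\pi)$ add up to $2\pi$, then $\sum_i\psi(\alpha_i)\ge0$.*

*Proof.* At most five of the angles lie in the interior of $I$. So if $\chi(\alpha_i)=0.033$ for some $i$, the claim follows from Lemma 4(i).

Otherwise we can split the angles into three classes: $n$ angles with $\chi=\widetilde\varphi$, then $j$ angles with $\chi(\alpha)=s_1(\pi-\alpha)$, and the remaining ones with $\chi(\alpha)=s_2\alpha$.

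If $n+3j\ge6$, we use $\widetilde\varphi(\alpha)\ge s_1(\frac\pi3-\alpha)$ and $s_2\alpha\ge-s_1\alpha$ to get
$$\sum_i\chi(\alpha_i)\ge s_1\Big(\frac{n\pi}3+j\pi-2\pi\Big)\ge0 .$$
If $n+3j\le5$, we use $\widetilde\varphi(\alpha)\ge s_2(\alpha-\frac{2\pi}5)$ and $s_1(\pi-\alpha)\ge s_2(\alpha-\pi)$ to get
$$\sum_i\chi(\alpha_i)\ge s_2\Big(2\pi-\frac{2n\pi}5-j\pi\Big)\ge0 . \qquad\square$$

## 4. The excess of round tetrahedra

**Definition 3.** The *excess* of $T$ is
$$X(T)=\frac\Omega3-1.435\,V .$$
We say that $T$ is *round* if $t\le0.24$. An edge is *long* if its length is at least $1.17$.

A round tetrahedron has $v>0.894$ and hence $V>0.458$. By Lemma 1 all of its edges are long.

Two simple observations will be used in this section and the next one. First, Lemma 4(i) gives
$$\sum_e\max\{\psi(\theta_e),0\}<0.017, \tag{8}$$
whereas $\Omega\ge2.3$ implies $X(T)\ge\frac{2.3}3-1.435V_0>0.03$.

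Second, suppose that $\Omega<2.3$. By Lemma 3 we can write
$$\Omega=\Omega_0v\Big(1+\frac{t^2}2\Big)+\omega,\qquad\omega\ge1.5\,v\eta\ge0 .$$
As $\Omega_0/6>0.3675$ and $1.435V_0-\Omega_0/3=0.001394\ldots$, it follows that
$$X(T)\ge v(0.3675t^2-0.0014)+\frac\omega3 . \tag{9}$$

**Lemma 6.** *If $T$ is round, then $X(T)\ge\sum_e\psi(\theta_e)$.*

*Proof.* By (8) we may assume that $\Omega<2.3$. Multiplying (2) over the six edges and using Lemma 1, we get
$$\prod_e\frac{\sin\theta_e}{\sin\theta_0}=v^6p^2\prod_i\Big(\frac{A_0}{A_i}\Big)^3\ge\frac{v^6p^2}{(1-t^2)^6}.$$
Since $\sum_e(\theta_e-\theta_0)=(\Omega-\Omega_0)/2$, this gives
$$\sum_e\varphi(\theta_e)\le6\varphi(\theta_0)+\frac b2(\Omega-\Omega_0)-6\log v-2\log p+6\log(1-t^2).$$

We estimate the terms on the right. By (4) we have $v(1+t^2/2)\le1-t^2-t^3$. As $b\Omega_0/2>0.49$, it follows that
$$\frac b2(\Omega-\Omega_0)\le-0.49(t^2+t^3)+\frac b2\omega .$$
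Next, for $t\le0.24$,
$$-6\log v=3\sum_{k\ge2}\frac{2^k+2(-1)^k}{k}t^k\le9t^2+6t^3+13.5t^4+\frac{18t^5}{1-2t}\le9t^2+6t^3+21.81t^4 .$$
Finally, by (4) again,
$$-2\log p+6\log(1-t^2)\le2\eta+\frac{21}4\log(1-t^2)\le2\eta-5.25t^2-2.625t^4 .$$

Since $v>0.894$, we have $2\eta\le1.5\omega$. Altogether,
$$\sum_e\varphi(\theta_e)\le-0.0166+t^2\beta(t)+2\omega,\qquad\beta(t)=3.26+5.51t+19.2t^2 . \tag{10}$$
As $0.085\cdot2<\frac13$, the terms containing $\omega$ can be dropped when (9) and (10) are combined below.

*The case $0\le t\le0.12$.* We use $\chi\le\varphi$. Since $0.085\cdot0.0166>0.0014$, we obtain
$$X(T)-\sum_e\psi(\theta_e)\ge t^2\big(0.3675v-0.085\beta(t)\big).$$
The last factor decreases in $t$, and at $t=0.12$ it equals $0.3588\ldots-0.3568\ldots>0$.

*The case $0.12\le t\le0.24$.* We use $\chi\le0.6\varphi+0.0023$ and obtain
$$X(T)-\sum_e\psi(\theta_e)\ge t^2\big(0.3675v-0.051\beta(t)\big)-0.0018 .$$
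The first term on the right equals $0.00208\ldots$ at $t=0.12$ and $0.00221\ldots$ at $t=0.24$. The factor $0.3675v-0.051\beta(t)$ is concave and positive at both endpoints. Hence that term is log-concave, and it exceeds $0.002$ on the whole interval. $\square$

## 5. The excess of tetrahedra that are not round

**Lemma 7.** *If $T$ is not round and all of its edges are longer than $0.3$, then*
$$X(T)\ge\sum_{e\ \mathrm{long}}\max\{\psi(\theta_e),0\}.$$

*Proof.* Let $S$ denote the right side. By (8) we are done whenever $X(T)\ge0.017$. In particular, we may assume that $\Omega<2.3$.

The function $v(0.3675t^2-0.0014)$ is log-concave on $[0.24,0.49]$. Its values at the endpoints are $0.0176\ldots$ and $0.0182\ldots$. So by (9) we may also assume that $t>0.49$, and then $v<0.211$.

If $y_0v/p\ge0.07$, then Lemma 2 with $y=0.07$ gives
$$X(T)\ge\frac83\arctan0.07-1.435\cdot0.211\,V_0>0.03 .$$
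Thus we may assume that $y=y_0v/p<0.07$. For this $y$ Lemma 2 gives $\Omega\ge8\arctan y\ge8y(1-0.07^2/3)$, and therefore
$$X(T)\ge\Big(\frac{1.467}p-1.435\Big)V. \tag{11}$$

Each face has circumradius at most $1$, so its area is at least one quarter of the product of its sides. Hence (2) implies $\sin\theta_e\le24V\ell_{e'}/P$. By Lemma 4(ii),
$$S\le0.27\,\frac VP\sum_{e\ \mathrm{long}}\ell_{e'}. \tag{12}$$
As $\sum_e\ell_e\le\sqrt{96}<9.8$, it follows that
$$S\le\frac{0.14\,V}{p^2}. \tag{13}$$

*The case $p\ge0.91$.* Here (13) gives $S\le0.1691V$. On the other hand, by Lemma 3,
$$X(T)\ge\Big(\tau_3\Big(1+\frac{0.49^2}2\Big)-1.435\Big)V>0.1692V .$$

*The case $0.11\le p\le0.91$.* The concave function $1.467p-1.435p^2$ exceeds $0.14$ at both endpoints. So the claim follows from (11) and (13).

*The case $p<0.11$.* Here $P<0.23$, and (11) gives
$$X(T)\ge\frac{1.309\,V}p\ge\frac{5.7\,V}{\sqrt P}.$$
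At most four edges are long, since otherwise $P>0.3$.

Let $e$ be a long edge, and let $x,x'$ be the lengths of the other two sides of a face containing it. From $(x-0.3)(x'-0.3)\ge0$ and $x+x'\ge1.17$ we get $xx'\ge0.261$. Therefore $P\ge1.17\cdot0.261^2\,\ell_{e'}$, so $\ell_{e'}\le12.6P$. Since also $\ell_{e'}\le2$, we have $\ell_{e'}\le\sqrt{25.2P}<5.02\sqrt P$. Now (12) yields
$$S\le4\cdot0.27\cdot5.02\,\frac V{\sqrt P}<\frac{5.7\,V}{\sqrt P}. \qquad\square$$

## 6. Merging close pairs of balls

Take a covering as in the Theorem. Passing to a sublattice does not change $N/\det\Lambda$, so we may assume that all non-zero vectors of $\Lambda$ are longer than $10$.

In $\mathbf E^3/\Lambda$ choose a maximal family of disjoint pairs of centers such that the two centers of each pair are at distance at most $0.3$. Replace the two balls of each pair by the ball of radius $1.15$ about their midpoint, which contains both of them. If two balls now have the same center, keep only a largest one.

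We obtain a $\Lambda$-periodic covering by *small* balls of radius $1$ and *large* balls of radius $1.15$. By maximality, any two centers of small balls are more than $0.3$ apart. We assign the weight $1$ to the centers of small balls and the weight $2$ to those of large balls. The total weight modulo $\Lambda$ is at most $N$.

Recall that the power of a point $\mathbf c$ with respect to a ball with center $\mathbf x$ and radius $r$ is $\|\mathbf c-\mathbf x\|^2-r^2$. The dual of the power diagram of the balls is their weighted Delaunay tiling (see [2]). This is a $\Lambda$-periodic face-to-face tiling of $\mathbf E^3$ by convex polytopes. Each tile is the convex hull of the centers of the balls that have the smallest power at some point $\mathbf c$. Since $\mathbf c$ is covered, this smallest power is non-positive.

We triangulate the tiles by pulling their vertices in lexicographic order, which is invariant under translations. The result is a $\Lambda$-periodic triangulation $\mathcal T$. For each tetrahedron of $\mathcal T$, with vertices $\mathbf x_i$ and corresponding radii $r_i$, there is a point $\mathbf c$ such that
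$$\|\mathbf x_i-\mathbf c\|^2-r_i^2\ \text{ is non-positive and independent of } i. \tag{14}$$

**Definition 4.** A vertex of $\mathcal T$ is *large* if it is the center of a large ball. A tetrahedron of $\mathcal T$ is *ordinary* if it has no large vertex.

An ordinary tetrahedron has circumradius at most $1$ by (14), and its edges are longer than $0.3$. So Lemma 6 or Lemma 7 applies to it. The remaining tetrahedra are handled by the next lemma.

**Lemma 8.** *If $T\in\mathcal T$ is not ordinary and $m_1,\dots,m_4$ are the weights of its vertices, then*
$$\frac13\sum_im_i\Omega_i-1.435\,V\ge\frac1{10}\sum_{\mathbf x_i\ \mathrm{large}}\Omega_i .$$

*Proof.* Let $j\ge1$ be the number of large vertices. Put $w_i=1.7$ if $\mathbf x_i$ is large and $w_i=1$ otherwise. We have to show that $\frac13\sum_iw_i\Omega_i\ge1.435V$.

The solid angle $\Omega_i$ is $3V$ times the mean of $\|\mathbf x-\mathbf x_i\|^{-3}$ over the face opposite to $\mathbf x_i$. The mean of $\|\mathbf x-\mathbf x_i\|^2$ over that face is
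$$\rho_i=\frac13\sum_{e\ni\mathbf x_i}\ell_e^2-\frac1{12}\sum_{e\not\ni\mathbf x_i}\ell_e^2 .$$
So Jensen's inequality gives $\Omega_i\ge3V\rho_i^{-3/2}$. By (1) and (14),
$$\frac14\sum_i\rho_i=\frac18\sum_e\ell_e^2\le\frac12\sum_ir_i^2=2(1+0.080625j)\le2\cdot1.080625^j .$$
Applying the inequality of the arithmetic and geometric means twice, we obtain
$$\frac13\sum_iw_i\Omega_i\ge\sqrt2\,V\Big(\frac{1.7^{1/4}}{1.080625^{3/2}}\Big)^j\ge1.016\sqrt2\,V>1.435V . \qquad\square$$

**Definition 5.** A pair $(T,e)$ is *exceptional* if $T\in\mathcal T$ is ordinary and round, and $e$ is an edge of $T$ that also belongs to a tetrahedron of $\mathcal T$ with a large vertex.

**Lemma 9.** *If $\mathcal T$ has $N_2$ large vertices modulo $\Lambda$, then it has at most $1723N_2$ exceptional pairs modulo $\Lambda$.*

*Proof.* For an exceptional pair $(T,e)$ let $T_e$ be the set of points of $T$ whose two largest barycentric coordinates belong to the endpoints of $e$. These sets have pairwise disjoint interiors, and each has volume $V/6>0.076$.

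A point of $T_e$ has the form $(1-\mu)\mathbf q+\mu\mathbf q'$ with $\mathbf q\in e$, $\mathbf q'\in e'$ and $0\le\mu\le\frac12$. Since $T$ has diameter at most $2$, this point lies within distance $1$ of $e$.

Let $\mathbf x$ be a large vertex of a tetrahedron containing $e$. By (14) the whole edge $e$ lies within distance $2.15$ of $\mathbf x$. Thus $T_e$ lies in the ball of radius $3.15$ about $\mathbf x$. So $\mathbf x$ accounts for at most $\frac{4\pi}3\cdot3.15^3/0.076<1723$ exceptional pairs. $\square$

## 7. Proof of the Theorem

Let $\mathcal T$ be the triangulation of Section 6. Let $\mathcal E$ be the set of long edges of $\mathcal T$ that belong only to ordinary tetrahedra.

Every edge of a round tetrahedron is long. Hence each edge of an ordinary round tetrahedron either lies in $\mathcal E$ or forms an exceptional pair with that tetrahedron. Also, $\psi\ge-0.000561$ by Lemma 4(i). Therefore Lemmas 6 and 7 show that every ordinary $T$ satisfies
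$$X(T)\ge\sum_{e\subset T,\ e\in\mathcal E}\psi(\theta_e)-0.000561\,n(T), \tag{15}$$
where $n(T)$ is the number of exceptional pairs $(T,e)$.

Now add (15) over the ordinary tetrahedra and the inequality of Lemma 8 over the other tetrahedra, all modulo $\Lambda$. The volumes add up to $\det\Lambda$. The solid angles at each vertex add up to $4\pi$, and the total weight of the vertices is at most $N$. The dihedral angles around each edge of $\mathcal E$ add up to $2\pi$, so by Lemma 5 the scores have a non-negative sum. Using Lemma 9 we arrive at
$$\frac{4\pi}3N-1.435\det\Lambda\ge\Big(\frac{4\pi}{10}-0.000561\cdot1723\Big)N_2\ge0 .$$
The Theorem follows. $\square$

## 8. Proof of the Corollary

Take any unit ball covering of $\mathbf E^3$, and let $n(L)$ be the number of its centers in $[-L/2,L/2]^3$, where $L>2$. The corresponding balls cover the concentric cube of edge length $L-2$. Their translates by the lattice $(L-2)\mathbf Z^3$ therefore form a periodic covering, with at most $n(L)$ balls modulo this lattice. By the Theorem,
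$$\frac{4\pi}3\cdot\frac{n(L)}{L^3}\ge1.435\Big(\frac{L-2}L\Big)^3 .$$
Letting $L\to\infty$ proves the Corollary. $\square$
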